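\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pJL}{p^{+}_{\mathrm{JL}}}
\newcommand{\mass}{\mathfrak{m}}

\begin{document}
\title[Bifurcation diagrams in non-radial planar domains]{Bifurcation diagrams for the Gelfand problem with singular weights in non-radial planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumagai found that radial solutions of the Gelfand problem in the disc with the weight $|x|^{-2}(\log(e/|x|))^{-2-k}$ display the three bifurcation diagrams of Joseph and Lundgren. We replace the disc by a domain that is symmetric and convex in two orthogonal directions, such as an ellipse or a rectangle of any aspect ratio, and we describe all solutions.

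For the exponential nonlinearity the solutions form one analytic curve, which converges to the unique singular solution. If $k>1/4$, the curve oscillates infinitely often around the singular parameter. This holds for every symmetric decreasing weight with the above asymptotics at the origin. If $k\le 1/4$, then for the model weight the curve has no turning point, whatever the shape of the domain. For the power nonlinearity and the model weight, we prove the absence of turning points from the Joseph--Lundgren exponent on, and the whole trichotomy when the inradius is small.
\end{abstract}
\keywords{Gelfand problem, Bifurcation diagram, Non-radial domain, Nodal domains, Singular solution}
\subjclass[2020]{Primary 35J61, 35B32; Secondary 35B05, 35B35}
\maketitle

\section{Introduction}
Let $\Omega$ be a domain with $0\in\Omega\subset B_1\subset\R^2$. We study the set of all solutions of
\begin{equation}\label{gelfand}
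-\Delta u=\lambda V(x)f(u)\ \text{ in }\Omega\setminus\{0\},\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\lambda>0$ and the weight $V$ behaves at the origin like
\[
V_k(x):=|x|^{-2}s^{-2-k},\qquad s:=\log(e/|x|),\quad k>0 .
\]
The nonlinearity is either $f(u)=e^u$, or $f(u)=(1+u)^p$ with $p>k+1$. A \emph{solution} belongs to $C(\overline\Omega)\cap C^2(\Omega\setminus\{0\})$. A \emph{singular solution} belongs to $C(\overline\Omega\setminus\{0\})\cap C^2(\Omega\setminus\{0\})$ and tends to $\infty$ at the origin. We write $\alpha=\|u\|_{L^\infty(\Omega)}$.

\subsection{Radial case}
For the unweighted problem in an $N$-dimensional ball, Joseph and Lundgren \cite{JL} showed that the pairs $(\lambda,\alpha)$ form a curve which starts at $(0,0)$ and behaves in one of three ways as $\alpha\to\infty$.
\begin{itemize}
\item[(0)] $\lambda$ increases to a maximum and afterwards decreases to $0$.
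\item[(I)] $\lambda$ tends to some $\lambda_*>0$, and $\lambda-\lambda_*$ changes sign infinitely often.
\item[(II)] $\lambda$ increases to some $\lambda_*>0$.
\end{itemize}
Only Type 0 occurs for $N=2$. Kumagai \cite{K} discovered that the weight $V_k$ brings back the other two types. Put
\[
p_s=k+1,\quad p_c=2k+1,\quad
\pJL=\begin{cases}1+\dfrac{2k}{1-k-\sqrt{k(k+2)}}&\text{if }k<\frac14,\\[2mm] \infty&\text{if }k\ge\frac14.\end{cases}
\]
(The summand $1$ is missing from the formula displayed in \cite{K}; the proofs there use the value above.) Theorems 1.5 and 1.6 of \cite{K} classify the curve of \emph{radial} solutions for $\Omega=B_1$ and $V=V_k$. For $e^u$ it is of Type I if $k>1/4$ and of Type II if $k\le1/4$. For $(1+u)^p$ it is of Type 0, I or II according as $p\le p_c$, $p_c<p<\pJL$ or $p\ge\pJL$. The proofs rest on an explicit singular solution and on an autonomous ordinary differential equation. Neither is available without radial symmetry.

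\subsection{Non-radial case}
The following hypotheses are in force throughout the paper.
\begin{itemize}
\item[(D)] If $(x_1,x_2)\in\Omega$ and $|t_1|,|t_2|\le1$, then $(t_1x_1,t_2x_2)\in\Omega$.
\item[(V)] $V$ is positive and locally Lipschitz in $\Omega\setminus\{0\}$. For $i=1,2$ it is even in $x_i$ and non-increasing in $|x_i|$. Moreover $V(x)/V_k(x)\to1$ as $x\to0$.
\end{itemize}
Ellipses, rectangles, rhombi and crosses satisfy (D). We require no smoothness of $\partial\Omega$, no closeness to a disc, and no rate of convergence in (V). The inclusion $\Omega\subset B_1$ is only a normalization. The weight $V=V_k$ satisfies (V) exactly when $\Omega\subset B_{e^{-k/2}}$.

As in \cite{K}, we label a solution by
\[
\beta=\begin{cases}u(0)+\log\lambda\ \in I:=\R&\text{if }f(u)=e^u,\\ \lambda^{\frac1{p-1}}(1+u(0))\ \in I:=(0,\infty)&\text{if }f(u)=(1+u)^p.\end{cases}
\]
Our first result says that this one number determines the solution.

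\begin{theorem}\label{curveth}
Every solution of \eqref{gelfand} is even in $x_1$ and $x_2$, lies in $H^1_0(\Omega)$, and satisfies $\alpha=u(0)$. The map $(\lambda,u)\mapsto\beta$ is a bijection from the set of solutions onto an open set $\mathcal B\subset I$, and its inverse $\beta\mapsto(\lambda(\beta),u_\beta)$ is analytic. We have $\mathcal B=\R$ if $f(u)=e^u$, and $\mathcal B$ contains all small $\beta>0$ if $f(u)=(1+u)^p$. The function $\lambda(\beta)$ is bounded, and $(\lambda,\alpha)\to(0,0)$ as $\beta\to\inf I$.
\end{theorem}

We say that the bifurcation diagram is of Type 0, I or II if $\mathcal B$ is an interval, $\alpha\to\infty$ as $\beta\to\sup\mathcal B$, and $\lambda(\beta)$ has the corresponding behaviour. The next two theorems concern singular solutions.

\begin{theorem}\label{singth}
Let $f(u)=e^u$, or $f(u)=(1+u)^p$ with $p>p_c$. Then \eqref{gelfand} has at most one singular solution $(\lambda_*,U_*)$.
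\begin{itemize}
\item[\rm(i)] For $f(u)=e^u$ it exists, and $U_*=k\log s+\log(k/\lambda_*)+o(1)$ as $x\to0$.
\item[\rm(ii)] For $f(u)=(1+u)^p$ it exists if and only if $\inf_n\lambda(\beta_n)>0$ for some sequence $\beta_n\to\infty$ in $\mathcal B$. It then satisfies $\lambda_*s^{-k}U_*^{p-1}\to\frac{k}{p-1}(1-\frac k{p-1})$ as $x\to0$.
\end{itemize}
Whenever it exists, $U_*\in H^1_0(\Omega)$, the set $\mathcal B$ contains all large $\beta$, and $(\lambda(\beta),u_\beta)\to(\lambda_*,U_*)$ in $\R\times C_{\mathrm{loc}}(\overline\Omega\setminus\{0\})$ as $\beta\to\infty$.
\end{theorem}

\begin{theorem}\label{morseth}
The singular solution of Theorem \ref{singth} has infinite Morse index if $k>1/4$ (exponential case) or $p_c<p<\pJL$ (power case). If $V=V_k$, it is stable when $k\le1/4$ or $p\ge\pJL$, respectively.
\end{theorem}

We now state the main theorems. Let $\rho=\operatorname{dist}(0,\partial\Omega)$.

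\begin{theorem}\label{mainexp}
Let $f(u)=e^u$. For every $\Omega$, the bifurcation diagram of \eqref{gelfand} is
\begin{itemize}
\item[\rm(i)] of Type I if $k>1/4$, for every weight $V$;
\item[\rm(ii)] of Type II if $k\le1/4$ and $V=V_k$.
\end{itemize}
In case {\rm(i)} there are infinitely many solutions with $\lambda=\lambda_*$. In case {\rm(ii)}, $\alpha$ is a global parameter of the curve.
\end{theorem}

\begin{theorem}\label{mainpow}
Let $f(u)=(1+u)^p$ and $V=V_k$. There is $\rho_0>0$, depending only on $k$ and $p$, such that the bifurcation diagram of \eqref{gelfand} is
\begin{itemize}
\item[\rm(i)] of Type $0$ if $p_s<p\le p_c$ and $\rho\le\rho_0$;
\item[\rm(ii)] of Type I if $p_c<p<\pJL$ and $\rho\le\rho_0$;
\item[\rm(iii)] of Type II if $p\ge\pJL$, with no restriction on $\rho$.
\end{itemize}
In cases {\rm(i)} and {\rm(iii)}, $\alpha$ is a global parameter of the curve. Moreover, let $p_c<p<\pJL$, and let $V$ and $\rho$ be arbitrary. If the singular solution exists, then $\lambda(\beta)-\lambda_*$ changes sign infinitely often as $\beta\to\infty$.
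\end{theorem}

These statements contain \cite[Theorems 1.5 and 1.6]{K} as the case of a small disc. Indeed, radial solutions for $V_k$ satisfy $u_{ss}+\lambda s^{-2-k}f(u)=0$. A dilation of $s$ therefore maps the radial problem in $B_1$ to the one in any smaller disc, and merely multiplies $\lambda$ by a constant. The condition $\rho\le\rho_0$ restricts neither the shape nor the diameter of $\Omega$. We do not know whether it is necessary. We make no claim about non-radial solutions in $B_1$ itself, where $V_k$ is not monotone.

Let us compare these results with related work. The classification of radial diagrams has been extended to other weights and nonlinearities in \cite{K10,K25,KM}. For unweighted supercritical problems in the plane, see \cite{KK,DGM}. Outside the radial class, Dancer \cite{D00} used the growth of the Morse index to obtain infinitely many turning or bifurcation points for supercritical problems. Guo and Wei \cite{GW} did so for a singular nonlinearity in symmetric planar domains. That method does not by itself give the convergence of the curve, or infinitely many solutions for one value of $\lambda$.

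Concerning Type II, Brezis and V\'azquez \cite{BV} asked whether the extremal solution for $e^u$ remains singular in convex domains when $N\ge10$. It does near a ball if $N\ge11$, by D\'avila and Dupaigne \cite{DD}. It does not in thin ellipsoids, by a result of Dancer; see the account in \cite[Section 1.2]{PTZ}. The recent singular extremal solutions of \cite{PTZ,YZ} use nonlinearities adapted to the domain. In Theorems \ref{mainexp}(ii) and \ref{mainpow}(iii) the equation is fixed, the domain may be arbitrarily far from a disc, and the borderline exponent is included. We know of no earlier classification for $V_k$ in a non-radial domain.

The idea that two axes of symmetry force nodal domains to surround the origin is due to Dancer \cite{D88}, Holzmann and Kielh\"ofer \cite{HK}, and Damascelli, Grossi and Pacella \cite{DGP}. Theorem \ref{curveth} adapts their argument to singular weights. Counting intersections with the singular solution is a standard device for radial solutions; see Miyamoto \cite{M}. The Emden--Fowler variables are those of \cite{K}. The new steps are the uniqueness of the singular solution, a count of nodal domains that replaces the intersection number, and a pointwise bound with a domain-independent constant that matches a Hardy inequality for the class (D).

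Section \ref{gensec} treats general weights, and Section \ref{modelsec} treats $V=V_k$. Two lemmas on ordinary differential equations are proved in the Appendix.

\section{The case of a general weight}\label{gensec}
We treat both nonlinearities at once. In the exponential case put
\[
v=u+\log\lambda,\quad F(v)=e^v,\quad\theta=0,\quad W(s)=k\log s+\log k.
\]
In the power case put
\[
v=\lambda^{\frac1{p-1}}(1+u),\quad F(v)=v_+^p,\quad\theta=\tfrac k{p-1},\quad W(s)=(\theta(1-\theta))^{\frac1{p-1}}s^\theta .
\]
Then \eqref{gelfand} becomes
\begin{equation}\label{P}
-\Delta v=VF(v)\ \text{ in }\Omega\setminus\{0\},\qquad v=c\ \text{ on }\partial\Omega,
\end{equation}
with $c=\log\lambda$ or $c=\lambda^{1/(p-1)}$. In \eqref{P} we allow every constant $c\in\R$; solutions of \eqref{gelfand} correspond to $c\in I$. A solution of \eqref{P} is always either \emph{regular}, that is, continuous with $\beta=v(0)\in I$, or \emph{singular}. We write $z=v-c$. This function is superharmonic and positive in $\Omega$.

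Set $\kappa=(k+\theta)(1-\theta)$. Then
\[
W''+s^{-2-k}F(W)=0,\qquad F'(W)=\kappa s^k .
\]
We have $\theta<1/2$ precisely in the exponential case and for $p>p_c$. In this range, $\kappa>1/4$ is equivalent to $k>1/4$ and to $p<\pJL$, respectively.

We use the coordinates $(s,\varphi)$, where $\varphi$ is the polar angle. A bar denotes the mean over $\varphi$, and $s_0=\log(e/\rho)\ge1$. In these coordinates
\[
-v_{ss}-v_{\varphi\varphi}=h:=a\,s^{-2-k}F(v),\qquad a:=V/V_k ,
\]
and $a$ is bounded by (V).

Let $G$ be the Green operator of $\Omega$. Being simply connected, $\Omega$ is regular for the Dirichlet problem. If $|g|\le|x|^{-2}s^{\gamma-2}$ with $\gamma<1$, comparison with $B_1$ gives
\begin{equation}\label{green}
|Gg|\le\frac1{1-\gamma}\int_1^s\sigma^{\gamma-1}\,d\sigma .
\end{equation}
Cutting $g$ off near the origin, we see that these functions $Gg$ form a precompact set in $C_{\mathrm{loc}}(\overline\Omega\setminus\{0\})$, and in $C(\overline\Omega)$ if $\gamma<0$. They lie in $H^1_0(\Omega)$ if $\gamma<1/2$, because then $\int|g|\,G|g|<\infty$. We also recall the critical Hardy inequality (see \cite[Section 2.3]{K}):
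\begin{equation}\label{hardy}
\int_\Omega\frac{\xi^2}{|x|^2s^2}\,dx\le4\int_\Omega|\nabla\xi|^2\,dx\qquad\text{for }\xi\in H^1_0(\Omega).
\end{equation}

\subsection{A priori estimates}
\begin{lemma}\label{symlem}
Every solution of \eqref{P} is even in $x_i$ and satisfies $\partial_iv<0$ in $\Omega\cap\{x_i>0\}$, for $i=1,2$. In particular, $v$ decreases along rays from the origin.
\end{lemma}
\begin{proof}
We use moving planes in the form of \cite{BN}, which needs no boundary regularity. For $\mu>0$ consider $d_\mu(x)=v(2\mu-x_1,x_2)-v(x)$ in $\Sigma_\mu=\Omega\cap\{x_1>\mu\}$. This function is continuous with values in $(-\infty,\infty]$. On $\partial\Sigma_\mu$ it is non-negative and not identically zero. Since $v$ is superharmonic across the origin, (V) and the convexity of $F$ give
\[
-\Delta d_\mu\ge VF'(v)\min\{d_\mu,0\}\quad\text{in }\mathcal D'(\Sigma_\mu).
\]
The coefficient $VF'(v)$ is bounded in $\Sigma_\mu$, locally uniformly in $\mu>0$. The maximum principle for sets of small measure gives $d_\mu\ge0$ when $|\Sigma_\mu|$ is small. If $d_\mu\ge0$, then $d_\mu$ is superharmonic and hence positive. The same principle, applied outside a large compact subset of $\Sigma_\mu$, then gives $d_{\mu'}\ge0$ for $\mu'$ near $\mu$. Thus $d_\mu>0$ for all $\mu>0$, and Hopf's lemma gives $\partial_1v<0$. Letting $\mu\to0$ and repeating the argument in the other directions completes the proof.
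\end{proof}

Next we derive a formula for $v-\bar v$. Extend $z$ and $h$ by zero outside $\Omega$, and put
\[
\mass=\frac1{2\pi}\iint h\,ds\,d\varphi,\qquad h^*(s)=\sup_\varphi h(s,\varphi).
\]
Suppose that $z=G[VF(v)]$; this is proved in Lemma \ref{aprlem}. Then $z$ is the logarithmic potential of $h\,ds\,d\varphi-\nu$, where $\nu\ge0$ is the balayage of $h\,ds\,d\varphi$ onto $\partial\Omega$. The measure $\nu$ has mass $2\pi\mass$ and is supported in $\{s\le s_0\}$. Both measures are invariant under $x\mapsto-x$. Expanding the logarithmic kernel in a Fourier series, we obtain
\begin{equation}\label{rep}
z-\bar z=\Gamma*(h-\nu),\qquad|\bar z'|\le\mass,
\end{equation}
where the convolution is taken on $\R\times(\R/2\pi\mathbb Z)$ and
\[
\Gamma(s,\varphi)=\frac1{4\pi}\sum_{n\ge1}\frac{e^{-2n|s|}\cos2n\varphi}{n}=-\frac1{4\pi}\log\big|1-e^{-2|s|+2i\varphi}\big| .
\]
The Cauchy--Schwarz inequality and Parseval's identity give $\int_0^{2\pi}|\Gamma|\,d\varphi\le\frac{\pi}{\sqrt{48}}e^{-2|s|}$. Since $\Gamma$ has mean zero, $\int_0^{2\pi}\Gamma_+\,d\varphi\le0.227\,e^{-2|s|}$. Moreover $\Gamma\ge-\frac1{4\pi}\log(1+e^{-2|s|})$, and $|\Gamma|\le Ce^{-2|s|}$ for $|s|\ge1$. Consequently, for $s\ge s_0$,
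\begin{equation}\label{upper}
v-\bar v\le\frac\mass2\log\big(1+e^{-2(s-s_0)}\big)+0.227\int_1^\infty e^{-2|s-\sigma|}h^*(\sigma)\,d\sigma ,
\end{equation}
and for $s\ge s_0+1$, with an absolute constant $C$,
\begin{equation}\label{osc}
|v-\bar v|\le C\mass\, e^{-2(s-s_0)}+C\int_1^\infty e^{-2|s-\sigma|}h^*(\sigma)\,d\sigma .
\end{equation}

\begin{lemma}\label{aprlem}
Every solution of \eqref{P} satisfies $z=G[VF(v)]$ and
\[
F(v)\le Cs^{k+\theta},\qquad F'(v)\le Cs^k\qquad\text{in }\Omega\setminus\{0\}.
\]
For $s\ge s_0+1$ it also satisfies
\begin{equation}\label{almostode}
|v-\bar v|\le Cs^{\theta-2},\qquad|\bar v''+s^{-2-k}F(\bar v)|\le\varepsilon(s)s^{\theta-2}.
\end{equation}
Here $C$ and $\varepsilon(s)$ do not depend on $v$, and $\varepsilon(s)\to0$ as $s\to\infty$.
\end{lemma}
\begin{proof}
Fix $s_1>s_0$ such that $a\ge1/2$ for $s\ge s_1$. We estimate the mean as in \cite[Lemmas 2.1 and 3.1]{K}. It is non-decreasing, and Jensen's inequality gives $-\bar v''\ge\frac12s^{-2-k}F(\bar v)$. Hence $\bar v'\ge s^{-1-k}F(\bar v)/(2+2k)$. Dividing by $F(\bar v)$ where it is positive and integrating over $(s,\infty)$, we get
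\begin{equation}\label{mean}
F'(\bar v)\le C_0s^k\qquad\text{for }s\ge s_1,
\end{equation}
where $C_0$ depends only on $k$ and $F$.

Let $|x|<\rho$. By Lemma \ref{symlem}, $z\ge z(x)$ on the segment $[-x,x]$, which cuts $B_{|x|}$ into two half-discs. In each of them, the harmonic measure of the arc at a point $y$ is at most $2|y|/|x|$. Thus $z(y)\ge(1-2|y|/|x|)z(x)$, and so
\[
v(s,\varphi)\le\bar v(s+\ell)+2e^{-\ell}z(s,\varphi)\qquad\text{for }s\ge s_1,\ \ell>0 .
\]
The choice $\ell=\log4$ and \eqref{mean} show that $z=o(s)$. In particular $M:=2+\sup z/s$ is finite. The choice $\ell=\log(Ms)$ gives $v\le\bar v(4s\log M)+2$. Therefore $F(v)\le C(s\log M)^{k+\theta}$ for $s\ge s_1$, and by monotonicity along rays in all of $\Omega\setminus\{0\}$.

By \eqref{green}, the harmonic function $z-G[VF(v)]$ is $o(s)$ at the origin, so it vanishes. Using \eqref{green} again, we find $M\le2+C(\log M)^{k+\theta}$, whence $M\le C$. This proves the bounds for $F(v)$ and $F'(v)$. Now $h^*\le Cs^{\theta-2}$ and $\mass\le C$, so \eqref{osc} gives the first estimate in \eqref{almostode}. The second follows with $\varepsilon(s)=C\sup_\varphi|a-1|+Cs^{-2}$.
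\end{proof}

\subsection{Nodal domains}
For a solution $v$ put
\[
Q_v(\xi)=\int_\Omega\big(|\nabla\xi|^2-VF'(v)\xi^2\big)\,dx .
\]
This form is continuous on $H_0^1(\Omega)$ by Lemma \ref{aprlem} and \eqref{hardy}. Stability and the Morse index refer to it.

\begin{lemma}\label{halflem}
Let $\Omega'$ be one of the four sets $\Omega\cap\{\pm x_i>0\}$. Then $Q_v(\xi)>0$ for every $\xi\in H^1_0(\Omega')\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $\Omega'=\Omega\cap\{x_1>0\}$. The positive function $\zeta=-\partial_1v$ solves $-\Delta\zeta=VF'(v)\zeta+g$ in $\Omega'$, where $g=-F(v)\partial_1V\ge0$. We have $g\not\equiv0$, since $V\to\infty$ at the origin. Testing with $\xi^2/\zeta$ gives $Q_v(\xi)\ge\int g\xi^2/\zeta$ for $\xi\in C_c^\infty(\Omega')$, and by Fatou's lemma for $\xi\in H_0^1(\Omega')$. If $Q_v(\xi)=0$ and $\xi\ne0$, then $|\xi|$ minimizes $Q_v$. It is therefore superharmonic and positive in $\Omega'$, which contradicts $\int g\xi^2/\zeta=0$.
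\end{proof}

We consider functions $\psi\not\equiv0$ of two kinds:
\begin{itemize}
\item[(a)] $\psi=v_1-v_2$ for two solutions of \eqref{P}, where singular solutions are allowed if $\theta<1/2$;
\item[(b)] $\psi\in C(\overline\Omega)$ and $\psi-G[VF'(v)\psi]$ is constant, for a regular solution $v$.
\end{itemize}
In both cases $\psi$ has a constant boundary value $\psi_\partial$, and $\psi-\psi_\partial\in H^1_0(\Omega)$. Moreover $-\Delta\psi=q\psi$, where $q$ is continuous in $\Omega\setminus\{0\}$ and $0\le q\le C|x|^{-2}s^{-2}$.

A \emph{nodal domain} is a component of $\{\psi\neq0\}$ in $\Omega\setminus\{0\}$. If $\psi_\partial\ne0$, one nodal domain contains all points of $\Omega$ near $\partial\Omega$, because $\Omega$ is homeomorphic to a disc. We call it \emph{outer}. All other nodal domains are \emph{inner}; in particular, all are inner if $\psi_\partial=0$. For an inner nodal domain $D$, the function $\xi_D=\psi1_D$ belongs to $H^1_0(\Omega)$, since a point has zero capacity, and
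\begin{equation}\label{nodalid}
\int|\nabla\xi_D|^2=\int q\,\xi_D^2 .
\end{equation}

\begin{proposition}\label{nodalprop}
Let $\psi$ be of kind {\rm(a)} or {\rm(b)}.
\begin{itemize}
\item[\rm(i)] Each nodal domain $D$ contains a Jordan curve $\gamma_D$ surrounding the origin.
\item[\rm(ii)] Suppose that $D$ is inner and that, for some $r_0>0$,
\begin{equation}\label{small}
\int_{B_{r_0}}q\,\xi_D^2\le\frac12\int|\nabla\xi_D|^2 .
\end{equation}
Then $|D|\sup_{\Omega\setminus B_{r_0}}q\ge C^{-1}$ with an absolute constant $C$.
\item[\rm(iii)] Suppose that the number $Z$ of nodal domains is finite. Then $\liminf_{x\to0}|\psi|>0$, and the signs of $\psi$ on the nested curves $\gamma_D$ alternate. If $\psi>0$ near $0$ and $\psi_\partial\neq0$, then $\psi_\partial$ has the sign $(-1)^{Z-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The function $\psi$ is even in both variables. For (a) this is Lemma \ref{symlem}. For (b), the odd part of $\psi$ in $x_i$ vanishes by Lemma \ref{halflem}.

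Let $D$ be inner. In case (b), $Q_v(\xi_D)=0$. In case (a), convexity gives $q\le VF'(v_j)$ in $D$, where $v_j$ is the larger of the two solutions there, so $Q_{v_j}(\xi_D)\le0$. By Lemma \ref{halflem}, $D$ meets both coordinate axes. So does an outer domain. Hence every nodal domain $D$ is invariant under both reflections. It therefore contains a simple arc in the closed first quadrant which joins the two axes and meets them only at its ends. This arc and its reflections form $\gamma_D$.

(ii) Combine \eqref{nodalid}, \eqref{small} and the Faber--Krahn inequality.

(iii) The curves $\gamma_D$ are nested, and each nodal domain other than $D$ lies on one side of $\gamma_D$. Number the domains $D_1,\dots,D_Z$ from the inside. Inside $\gamma_{D_1}$ the function $\psi$ does not change sign. Thus $|\psi|$ is superharmonic there, and $|\psi|\ge\min_{\gamma_{D_1}}|\psi|>0$. If $\psi$ had the same sign in $D_j$ and $D_{j+1}$, the same argument would show that it has no zero between their curves, which is impossible. Finally, an outer domain must be $D_Z$.
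\end{proof}

\begin{proof}[Proof of Theorem \ref{curveth}]
The first sentence follows from Lemmas \ref{symlem} and \ref{aprlem}. If only regular solutions occur in (a) or (b), then $q\le CV_k$. By \eqref{hardy}, there is an $r_0$ for which \eqref{small} holds for all inner $D$. So the number of nodal domains is finite, and $\psi(0)\ne0$. In particular, a regular solution of \eqref{P} is determined by $\beta$.

Let $E$ be the space of functions in $C(\overline\Omega)$ that are constant on $\partial\Omega$, and $E_0$ the subspace of those vanishing there. The map
\[
E\ni v\mapsto\big(v-v_\partial-G[VF(v)],\ v(0)\big)\in E_0\times\R
\]
is of class $C^1$, and it is analytic near solutions with $c\in I$. Its derivative is a compact perturbation of an isomorphism. At a regular solution the derivative is injective by the previous paragraph, hence invertible.

Thus the set of attained values $\beta$ is open. It is closed in $I$, because $v\le\beta$ and $g\mapsto G[Vg]$ is compact. It is non-empty by the implicit function theorem for $u=\lambda G[Vf(u)]$ at $(0,0)$. So the regular solutions of \eqref{P} form a $C^1$ curve $(v_\beta)_{\beta\in I}$ with boundary values $c(\beta)$, and
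\[
\mathcal B=\{\beta\in I:\ c(\beta)\in I\}.
\]
The remaining assertions follow from $0<\beta-c(\beta)\le CF(\beta)$ and from $c(\beta)\le\bar v_\beta(s_1)\le C$.
\end{proof}

A dot will denote the derivative in $\beta$. Note that $\dot v=\dot c+T\dot v$ and $\dot v(0)=1$, where $Tg=G[VF'(v)g]$. Since $\|T\|\le CF'(\beta)$, we have $\dot v\to1$ uniformly as $\beta\to\inf I$.

\begin{lemma}\label{alphalem}
If $\dot c>0$ on $(\inf I,\beta_0)$, then $\dot v>0$ and $\dot\alpha>0$ there.
\end{lemma}
\begin{proof}
If $\dot v\ge0$, then $\dot v\ge\dot c>0$. By continuity, $\dot v>0$ on the whole interval. Then $T\dot v\le(1-\epsilon)\dot v$ for some $\epsilon>0$, so $\sum T^n$ converges. Hence $\dot u=\sum_{n\ge0}T^nG[\dot\lambda Vf(u)]$ is positive at the origin.
\end{proof}

\subsection{An Emden--Fowler type transformation}
In this subsection $\theta<1/2$. By \eqref{almostode}, circular means almost solve the radial equation. We study them by Lemma \ref{odelem}, in the variables $w=s^{-\theta}(\bar v-W)$ and $t=\log(s/S)$.

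For a regular solution we choose $S=S_\beta$, where $S_\beta^k=C_1F'(\beta)$. Since $v\le\beta$, two integrations give $\bar v(s)\ge\beta-CF(\beta)s^{-k}$ for $s\ge s_0$. So we can fix $C_1\ge1$, depending only on $k$, $F$ and $\sup a$, such that
\begin{equation}\label{start}
F'(\bar v_\beta(S_\beta))\ge\tfrac12F'(\beta)=S_\beta^k/(2C_1)\qquad\text{whenever }S_\beta\ge s_0 .
\end{equation}

\begin{proposition}\label{singprop}
Problem \eqref{P} has exactly one singular solution $U$. It satisfies $U=W+o(s^\theta)$ as $x\to0$, and $v_\beta\to U$ in $C_{\mathrm{loc}}(\overline\Omega\setminus\{0\})$ as $\beta\to\infty$.
\end{proposition}
\begin{proof}
\emph{Existence.} Let $\eta>0$ be small. By \eqref{start} and Lemmas \ref{aprlem} and \ref{odelem}(ii), there are $s_1$ and $K$, independent of $\beta$, such that $|\bar v_\beta-W|\le\eta s^\theta$ on $(s_1,S_\beta/K]$. The functions $z_\beta$ form a precompact set in $C_{\mathrm{loc}}(\overline\Omega\setminus\{0\})$. Hence $c(\beta)=\bar v_\beta-\bar z_\beta$ stays bounded as $\beta\to\infty$. Every sequence $\beta_n\to\infty$ thus has a subsequence along which $v_{\beta_n}$ converges. The limit solves \eqref{P}, and it is singular by the estimate for the means and \eqref{almostode}. Convergence of the whole family will follow from uniqueness.

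\emph{Asymptotics.} Let $U$ be any singular solution, and put $y=\overline U$. By Lemma \ref{aprlem}, $0\le-y''\le Cs^{-2-k}F(y)$ for large $s$, and $y'\to0$. Suppose that $F'(y)=o(s^k)$. In the exponential case this gives $y'=o(1/s)$. In the power case $X=sy'/y\ge0$ satisfies $sX'=X-X^2-o(1)$. So either $X\to0$ or $\liminf X\ge1$, and the bound $y\le Cs^\theta$ excludes the latter. In both cases $F(y)=s^{o(1)}$. Then $y'\le s^{-1-k+o(1)}$ and $y$ is bounded, a contradiction.

Therefore $F'(y(S_n))\ge\delta S_n^k$ for some $\delta>0$ and some $S_n\to\infty$. Lemma \ref{odelem}(ii) and \eqref{almostode} give $U=W+o(s^\theta)$.

\emph{Uniqueness.} Suppose that $\psi=U_1-U_2\not\equiv0$ for two singular solutions. Then $\psi=O(s^\theta)$ and $-\psi_{ss}-\psi_{\varphi\varphi}=\hat q\psi$, where $\hat q=|x|^2q$ and $s^2\hat q\to\kappa$ uniformly in $\varphi$. We claim that $\psi$ has a zero on the circle $\{s=s_1\}$ for every large $s_1$. Put
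\[
N(s)=\overline{|\psi|}(s),\qquad M=\sup_{s\ge s_1}s^{-\theta}N(s)<\infty ,
\]
and let $o(1)$ refer to $s_1\to\infty$. As a function of $t=\log s$, the bounded function $w=s^{-\theta}\bar\psi$ satisfies
\[
|w''-(1-2\theta)w'+k(1-\theta)w|\le o(1)M\qquad\text{for }t\ge\log s_1 .
\]
Both characteristic roots have positive real part. So $w$ is given by variation of constants from $+\infty$, and $|w|\le o(1)M$.

Next let $P=\Gamma*(1_{\{s>s_1\}}\hat q\psi)$. This function is bounded, and $\overline{|P|}\le CMs_1^{\theta-2}$. Since $\psi$ is $\pi$-periodic in $\varphi$, the function $\psi-\bar\psi-P$ is harmonic for $s>s_1$. It is bounded by \eqref{almostode}, so its $L^1$ norms on circles do not increase with $s$. Hence
\[
\overline{|\psi-\bar\psi|}\le2N(s_1)+CMs_1^{\theta-2}\qquad\text{for }s\ge s_1 .
\]
If $\psi$ had no zero on $\{s=s_1\}$, we would have $0<N(s_1)=|\bar\psi(s_1)|\le o(1)Ms_1^\theta$. Altogether $0<M\le o(1)M$, which is false for large $s_1$. This proves the claim.

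Each $\xi_D$ therefore vanishes somewhere on every small circle, and $\int\xi_D^2\,d\varphi\le4\int(\partial_\varphi\xi_D)^2\,d\varphi$ there. Since $\hat q\to0$, condition \eqref{small} holds with one $r_0$ for all inner $D$. So there are finitely many nodal domains. By Proposition \ref{nodalprop}(iii), $\psi$ has no zero near the origin, contrary to the claim.
\end{proof}

Let $c_*$ denote the boundary value of $U$.

\begin{proof}[Proof of Theorem \ref{singth}]
Problem \eqref{gelfand} has a singular solution if and only if $c_*\in I$, and $c(\beta)\to c_*$. Moreover $U-c_*=G[VF(U)]\in H^1_0(\Omega)$ because $\theta<1/2$. The rest is Proposition \ref{singprop}.
\end{proof}

\begin{proposition}\label{oscprop}
If $\kappa>1/4$, then $c(\beta)-c_*$ takes both signs for arbitrarily large $\beta$.
\end{proposition}
\begin{proof}
Let $Z(\beta)$ be the number of nodal domains of $\psi_\beta=U-v_\beta$. Locally uniformly in $\beta$, we have $\psi_\beta>0$ in some punctured disc $B_{r_0}\setminus\{0\}$. One nodal domain contains this set, and \eqref{small} is trivial for the others. Hence all inner nodal domains have measure at least $d$, where $d>0$ is locally uniform in $\beta$. In particular $Z(\beta)<\infty$.

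\emph{Step 1: $Z(\beta)\to\infty$ as $\beta\to\infty$.} Let $\beta_n\to\infty$. Apply Lemma \ref{odelem}(i) to $\bar v_{\beta_n}$ with $S=S_{\beta_n}$ and $s_1=S^{1/2}$. By \eqref{almostode} and Proposition \ref{singprop}, along a subsequence,
\[
s^{-\theta}\psi_{\beta_n}(s,\varphi)\big|_{s=S_{\beta_n}e^t}\longrightarrow-w(t)\qquad\text{uniformly in }\varphi,
\]
where $w$ solves \eqref{auto} and tends to $0$ as $t\to-\infty$. From $v_\beta\le\beta$ we get $F'(W(1)+w(t))\le e^{-kt}$, so $w\not\equiv0$. The linearization of \eqref{auto} at $0$ has discriminant $(1-2\theta)^2-4k(1-\theta)=1-4\kappa<0$. By Sturm's theorem, $w$ changes sign infinitely often. So for large $n$ there are as many concentric circles as we like on which $\psi_{\beta_n}$ has strict, alternating signs. These circles lie in distinct nodal domains.

\emph{Step 2: for $\beta'$ near $\beta$, either $Z(\beta')=Z(\beta)$, or $Z(\beta')=Z(\beta)+1$ and $c(\beta')\ne c_*$.} A non-trivial solution of $-\Delta\psi=q\psi$ with continuous $q$ in a planar domain has only isolated critical zeros \cite{HW}. So the zero set of $\psi_\beta$ has measure zero. In each nodal domain $D_j$ of $\psi_\beta$ choose a compact connected set $K_j\supset\gamma_{D_j}$, in such a way that $|\Omega\setminus\bigcup K_j|<d$.

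For $\beta'$ near $\beta$, the functions $\psi_{\beta'}$ and $\psi_\beta$ have the same sign on each $K_j$. These signs alternate, so $Z(\beta')\ge Z(\beta)$. Every inner nodal domain of $\psi_{\beta'}$ meets, and hence contains, some $K_j$. So there are at most $Z(\beta)$ of them. There is at most one outer domain, and none if $c(\beta')=c_*$.

\emph{Step 3.} For large $n$, the set $\{Z\le n-1\}$ is non-empty. It is bounded above by Step 1 and closed by Step 2. Let $\beta_n$ be its maximum; then $\beta_n\to\infty$. For $\beta'$ slightly larger than $\beta_n$, Step 2 gives $Z(\beta')=n$ and $c(\beta')\ne c_*$. By Proposition \ref{nodalprop}(iii), $c_*-c(\beta')$ has the sign $(-1)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainexp}{\rm(i)} and of the last assertion of Theorem \ref{mainpow}]
Since $\lambda$ is an increasing function of $c\in I$, both follow from Theorems \ref{curveth} and \ref{singth} and Proposition \ref{oscprop}.
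\end{proof}

\section{The case of the model weight}\label{modelsec}
From now on $V=V_k$ and $v=v_\beta$ is regular. No constant in this section depends on $\Omega$ or $\beta$. Note that \eqref{mean} holds for all $s\ge s_0$. We write
\[
\tau=s-s_0,\qquad\hat s=\max\{s,s_0\},\qquad\hat q=s^{-2-k}F'(v).
\]
We often use that $s/\sigma\le1+s-\sigma$ for $1\le\sigma\le s$.

\subsection{A priori estimates}
The geometry of $\Omega$ enters through the next lemma.

\begin{lemma}\label{geolem}
For $\tau<0$, the domain $\Omega$ covers at most the fraction $e^\tau$ of the circle $\{s=s_0+\tau\}$. For $\xi\in H^1_0(\Omega)$, with integrals taken in $ds\,d\varphi$,
\begin{align}
\iint_{\tau<0}\big(\xi_s^2+\xi_\varphi^2-e^{-\tau}\xi^2\big)&\ge\int_{\tau=0}\xi^2\,d\varphi,\label{H1}\\
\iint_{\tau>0}\Big(\xi_s^2-\frac{\xi^2}{(1+2\tau)^2}\Big)&\ge-\int_{\tau=0}\xi^2\,d\varphi.\label{H2}
\end{align}
\end{lemma}
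\begin{proof}
Let $y\in\partial\Omega$ satisfy $|y|=\rho$ and $y_1,y_2\ge0$. By (D), $\Omega\subset\{|x_1|<y_1\}\cup\{|x_2|<y_2\}$. This cross meets the circle of radius $r=\rho e^{-\tau}$ in at most four disjoint open arcs. Their angles are $2\arcsin(y_i/r)\le2e^\tau\arcsin(y_i/\rho)$, each occurring twice. Since $\arcsin(y_1/\rho)+\arcsin(y_2/\rho)=\pi/2$, the first assertion follows. Each angle is at most $\pi e^\tau$, so $\int\xi_\varphi^2\,d\varphi\ge e^{-2\tau}\int\xi^2\,d\varphi$.

Now expand $\iint(\xi_s-Y\xi)^2\ge0$ and integrate by parts, for $\xi$ in the dense subspace $C_c^\infty(\Omega\setminus\{0\})$. The choice $Y=e^{-\tau}$ on $\{\tau<0\}$ gives \eqref{H1}. The choice $Y=(1+2\tau)^{-1}$ on $\{\tau>0\}$ gives \eqref{H2}.
\end{proof}

\begin{lemma}\label{flatlem}
Suppose that $h\le\delta\,\hat s^{1+k}s^{-2-k}$ in $\Omega$ and $\int_{s_0}^\infty h^*\,ds\le\delta$. Then $|v-\bar v(\hat s)|\le C\delta$ in $\overline\Omega\setminus\{0\}$, where $C=C(k)$.
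\end{lemma}
\begin{proof}
We have $h\le\delta(1+(s_0-s)_+)^{1+k}$. Lemma \ref{geolem} gives $\mass\le C\delta$, and then \eqref{osc} gives the assertion for $s\ge s_0+1$. By \eqref{rep}, $\overline{|z-\bar z|}\le C\mass$ on every circle. Since $z$ vanishes on half of the circle $\{s=s_0-1\}$, we get $\bar z(s_0-1)\le C\mass$, and hence $\bar z(s_0+1)\le C\mass$. By monotonicity along rays, $0\le z\le C\delta$ for $s\le s_0+1$.
\end{proof}

\subsection{Stability of regular and singular solutions}
\begin{proposition}\label{stabprop}
Let $\theta<1/2$ and $\kappa\le1/4$. Then $Q_{v_\beta}(\xi)>0$ for all $\beta\in I$ and all $\xi\in H^1_0(\Omega)\setminus\{0\}$.
\end{proposition}
\begin{proof}
The hypotheses give $k+\theta=\kappa/(1-\theta)\le1/2$, and then $k=\kappa-\theta(1-k-\theta)\le1/4$.

\emph{Step 1: $\bar v\le W$ for $s\ge s_0$.} By convexity, $d=W-\bar v$ satisfies $d''+\kappa s^{-2}d\ge0$. Choose $\gamma\in(\theta,1/2]$ with $\gamma(1-\gamma)=\kappa$. Then $s^\gamma d'-\gamma s^{\gamma-1}d$ is non-decreasing, and it tends to $0$ because $\gamma+\theta<1$. So $s^{-\gamma}d$ is non-increasing. It tends to $0$, whence $d\ge0$.

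\emph{Step 2: two elementary inequalities.} First,
\[
J(s):=s^{1+k}\int_1^se^{\sigma-s}\sigma^{-2-k}\,d\sigma\le1\qquad\text{for }s\ge1 .
\]
Since $J$ increases with $k$, we may take $k=1/4$. For $s\le9/4$, the bound $e^{\sigma-s}s/\sigma\le1$ gives $J\le4(s^{1/4}-1)<1$. For $s>9/4$, the derivative $J'=(\frac5{4s}-1)J+\frac1s$ is negative wherever $J=1$.

Second, $(1+\tau)\log(1+e^{-2\tau})\le\log2$ for $\tau\ge0$. Indeed, with $y=e^{-2\tau}\le1$, the derivative of the left side is at most $y-2y/(1+y)\le0$.

\emph{Step 3: a pointwise bound.} Put $L(s)=F(W)/F'(W)$, which is a constant multiple of $s^\theta$. For $t\ge0$,
\begin{equation}\label{expbound}
F(W+tL)\le e^tF(W),\qquad F'(W+tL)\le e^tF'(W).
\end{equation}
The quantity $M(\beta)=\sup_\Omega F(v_\beta)/F(W(\hat s))$ is continuous in $\beta$ and tends to $0$ as $\beta\to\inf I$. Suppose that $M(\beta)\le e$. Then $h\le e\kappa L(\hat s)\hat s^ks^{-2-k}$, and Lemma \ref{geolem} yields
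\[
\mass\le\frac{eL(s_0)}{s_0}\Big(\frac\kappa{1-\theta}+\kappa J(s_0)\Big)\le\frac{3e}4\,\frac{L(s_0)}{s_0}.
\]
Fix $s\ge s_0$. Then $L(s_0)/s_0\le(1+\tau)L(s)/s$, and
\[
h^*(\sigma)\le\frac e4\,\frac{L(s)}s\,\big(1+(s-\sigma)_+\big)^2\qquad\text{for all }\sigma\ge1 .
\]
Since $\int_\R e^{-2|t|}(1+t_+)^2dt=7/4$, estimate \eqref{upper} and Steps 1 and 2 give
\begin{equation}\label{pointwise}
v-W\le e\Big(\frac{3\log2}8+0.227\cdot\frac7{16}\Big)\frac{L(s)}s\le0.98\,\frac{L(s)}s\qquad\text{for }s\ge s_0 .
\end{equation}
By \eqref{expbound} and monotonicity along rays, $M(\beta)\le e^{0.98}<e$. By continuity, $M(\beta)<e$ for every $\beta$, and so \eqref{pointwise} holds for every $\beta$.

\emph{Step 4.} For $\tau\ge0$, \eqref{expbound}, \eqref{pointwise} and $s_0\ge1$ give
\[
\hat q\le\frac{e^{1/s}}{4s^2}<\frac1{(2s-1)^2}\le\frac1{(1+2\tau)^2}.
\]
For $\tau<0$, monotonicity along rays gives $\hat q\le\frac e4(s_0/s)^k<e^{-\tau}$. Adding \eqref{H1} and \eqref{H2} completes the proof.
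\end{proof}

\begin{proof}[Proof of Theorems \ref{mainexp}{\rm(ii)} and \ref{mainpow}{\rm(iii)}]
If $\dot c=0$ at some $\beta$, then $\dot v\in H^1_0(\Omega)\setminus\{0\}$ and $Q_v(\dot v)=0$. This contradicts Proposition \ref{stabprop}. Hence $\dot c>0$ on $I$. It follows that $\mathcal B=I$ and that $c(\beta)$ increases to $c_*\in I$. Lemma \ref{alphalem} gives $\dot\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morseth}]
Stability follows from Proposition \ref{stabprop} and Fatou's lemma as $\beta\to\infty$. Now let $V$ be any weight, and let $\kappa>\frac14+\epsilon^2$ with $\epsilon>0$. By Proposition \ref{singprop}, $|x|^2s^2VF'(U)\to\kappa$. The function $\xi=s^{1/2}\sin(\epsilon\log s)$ solves $\xi''+(\frac14+\epsilon^2)s^{-2}\xi=0$. Its restrictions to the annuli between consecutive large zeros give infinitely many test functions, living on disjoint sets, on which $Q_U<0$.
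\end{proof}

\subsection{Power case with small inradius}
Let $F(v)=v_+^p$. Below, $s_0$ is taken large in terms of $k$ and $p$ only. Let $b$ and $\chi$ be the functions of Lemma \ref{profilelem}, and put
\[
S=\beta^{1/\theta},\quad b_\beta(s)=\beta b(s/S),\quad g(s)=\beta\min\{s/S,1\},\quad\delta=\beta/\max\{S,s_0\}.
\]
Then $\delta s_0\le g(\hat s)\le\delta\hat s$. Moreover $g(s)^{p-1}=s^k\omega(s/S)$, where $\omega(\sigma)=\sigma^{-k}\min\{\sigma,1\}^{p-1}$. Since $p-1>k$, we have $\omega\le1$ and $\int_0^\infty\omega(\sigma)\,d\sigma/\sigma<\infty$.

\begin{lemma}\label{closelem}
Suppose that $v\le\Lambda g(\hat s)$ in $\Omega$ and $b_\beta\le\Lambda g$ on $[s_0,\infty)$. Then, with $C=C(k,p,\Lambda)$,
\begin{equation}\label{close}
|v-b_\beta(\hat s)|\le C\delta\quad\text{in }\overline\Omega\setminus\{0\},\qquad\text{and so}\qquad|c-b_\beta(s_0)|\le C\delta .
\end{equation}
\end{lemma}
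\begin{proof}
We have $h\le C\delta\hat s^{1+k}s^{-2-k}\omega(\hat s/S)$. So $|v-\bar v(\hat s)|\le C\delta$ by Lemma \ref{flatlem}. For $s\ge s_0$,
\[
\bar v(s)=\beta-\int_s^\infty(\sigma-s)\sigma^{-2-k}\overline{F(v)}\,d\sigma ,
\]
and $b_\beta$ satisfies the same identity with $F(b_\beta)$. Hence
\[
|\bar v-b_\beta|(s)\le C\int_s^\infty\big(|\bar v-b_\beta|+\delta\big)\,\omega(\sigma/S)\,\frac{d\sigma}\sigma ,
\]
and Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainpow}{\rm(ii)}]
It suffices to show that $c(\beta)>0$ for all $\beta$. Indeed, Proposition \ref{oscprop} then gives both $c_*>0$ and the oscillation.

By \eqref{mean}, $\bar v\le C_2s^\theta$ for $s\ge s_0$. Suppose that $v\le(C_2+1)\hat s^\theta$, as is true for small $\beta$. Lemma \ref{flatlem} gives
\begin{equation}\label{flat2}
|v-\bar v(\hat s)|\le Cs_0^{\theta-1},
\end{equation}
and hence $v\le(C_2+\frac12)\hat s^\theta$ for large $s_0$. By continuity, both bounds hold for all $\beta$. They imply $|\bar v''+s^{-2-k}F(\bar v)|\le Cs_0^{-1}s^{\theta-2}$ for $s>s_0$.

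Apply Lemma \ref{odelem}(ii) with $\eta=W(1)/2$, using \eqref{start} and $S_\beta\ge S$. We obtain $K=K(k,p)>1$ such that $\bar v(s_0)\ge W(s_0)/2$ whenever $S>Ks_0$. For these $\beta$, \eqref{flat2} gives $c>0$. If $S\le Ks_0$, then Lemma \ref{closelem} applies with $\Lambda=K$, and $c\ge\beta\,(b(1/K)-C/s_0)>0$.
\end{proof}

Now let $p\le p_c$. By Lemma \ref{profilelem}, $b_\beta\le\Lambda_0g$ for some $\Lambda_0\ge1$. The number $\sup v/g(\hat s)$ is continuous in $\beta$, and it is at most $1$ when $S\le s_0$. If it is at most $\Lambda_0+1$, then by Lemma \ref{closelem} it is at most $\Lambda_0+C/s_0$. Thus, for large $s_0$, \eqref{close} holds for all $\beta$, and
\begin{equation}\label{qbound}
\hat q\le C\hat s^ks^{-2-k}\omega(\hat s/S).
\end{equation}

We record what \eqref{close} says about $c$. If $p=p_c$, then $b_\beta$ is comparable to $g$, and so $v$ is comparable to $g(\hat s)$. Hence $\mathcal B=(0,\infty)$ and $c\le Cs_0/\beta$. If $p<p_c$ and $s_0/S\le\sigma_0/2$, where $\sigma_0$ is the zero of $b$, then $c\le\beta(b(\sigma_0/2)+C/s_0)<0$. Hence
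\begin{equation}\label{range}
s_0/S>\sigma_0/2\qquad\text{for }\beta\in\mathcal B,\text{ if }p<p_c .
\end{equation}
In both cases, $c$ tends to $0$ at both ends of each component of $\mathcal B$.

\begin{proposition}\label{indexprop}
Let $p\le p_c$, let $s_0$ be large, and let $\beta\in\mathcal B$. Then $H^1_0(\Omega)$ has no two-dimensional subspace on which $Q_v\le0$.
\end{proposition}
\begin{proof}
Put $q^*=\sup_\varphi\hat q$ for $s\ge s_0$, and $q^*=0$ on $[s_0-1,s_0)$. By \eqref{qbound}, we have $q^*\le Cs^{-2}<1$ and $\int sq^*\,ds\le C$, and also $\hat q\le\frac12e^{-\tau}$ for $\tau<0$.

Given $\xi\in H_0^1(\Omega)$, let $\eta=\bar\xi$ for $s\ge s_0$, and extend $\eta$ affinely so that $\eta(s_0-1)=0$. By \eqref{H1} and Wirtinger's inequality,
\[
Q_v(\xi)\ge2\pi\int_{s_0-1}^\infty(\eta'^2-q^*\eta^2)\,ds ,
\]
and $Q_v(\xi)>0$ if $\eta\equiv0$ and $\xi\ne0$. Suppose that the proposition fails. Then the second eigenvalue of the problem $-\eta''=\mu q^*\eta$, $\eta(s_0-1)=\eta'(\infty)=0$, is at most $1$. Let $\chi^*$ solve ${\chi^*}''+q^*\chi^*=0$ with $\chi^*(\infty)=1$. By Sturm's comparison theorem, $\chi^*$ has at least two zeros in $[s_0-1,\infty)$.

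The function $\chi_\beta(s)=\chi(s/S)$ solves the same problem as $\chi^*$, with $q_b=s^{-2-k}F'(b_\beta)$ in place of $q^*$. By Lemma \ref{profilelem} and \eqref{range}, $|\chi_\beta|\le Cg/\beta$ on $[s_0-1,\infty)$. The integral equations and Gronwall's inequality give
\[
\sup_{s\ge s_0-1}|\chi^*-\chi_\beta|\le\frac C\beta\int_{s_0-1}^\infty s\,|q^*-q_b|\,g\,ds .
\]
The interval $[s_0-1,s_0]$ contributes at most $Cs_0^{-1}g(s_0)/\beta$ to the right side. For $s\ge s_0$ we use \eqref{close}. If $p=p_c$, then $|q^*-q_b|\le Cs^{-2}\omega(s/S)\delta/g$, and the contribution is again at most $Cs_0^{-1}g(s_0)/\beta$. If $p<p_c$, then $|q^*-q_b|\le CS^ks^{-2-k}s_0^{-\min\{1,p-1\}}$. By \eqref{range}, the contribution is then at most $Cs_0^{-\min\{1,p-1\}}g(s_0)/\beta$. Thus
\[
|\chi^*-\chi_\beta|\le o(1)\min\{s_0/S,1\}\qquad\text{as }s_0\to\infty,
\]
uniformly in $\beta$ and $\Omega$.

Fix $\epsilon>0$. By \eqref{chilower}, for large $s_0$ every zero of $\chi^*$ satisfies $|s/S-\sigma_1|<\epsilon$. Since $q^*\le Cs^{-2}$, this interval contains at most one zero if $\epsilon=\epsilon(k,p)$ is small. This is a contradiction.
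\end{proof}

\begin{proof}[Proof of Theorem \ref{mainpow}{\rm(i)}]
Let $\beta_0\in\mathcal B$ be a critical point of $c$, and put $v=v_{\beta_0}$ and $\psi=\dot v\in H^1_0(\Omega)$. The form $Q_v$ vanishes on the span of $\psi_+$ and $\psi_-$. So $\psi\ge0$ by Proposition \ref{indexprop}. Let $\tilde v=v_\beta$ with $\beta\ne\beta_0$. Testing the equation for $\tilde v-v$ with $\psi$ gives
\[
\big(c(\beta_0)-c(\beta)\big)\int VF'(v)\psi=\int V\big(F(\tilde v)-F(v)-F'(v)(\tilde v-v)\big)\psi>0 .
\]
Thus $\beta_0$ is the strict global maximum point of $c$, and $c$ has at most one critical point in $\mathcal B$. Each component of $\mathcal B$ contains a critical point, so $\mathcal B$ is an interval $(0,\beta^*)$. We have $\dot c>0$ on $(0,\beta_0)$, $\dot c<0$ on $(\beta_0,\beta^*)$, and $c\to0$ as $\beta\to\beta^*$. Finally, $\alpha=\beta/c-1$ tends to $\infty$. Its derivative is positive on $(0,\beta_0)$ by Lemma \ref{alphalem}, and on $[\beta_0,\beta^*)$ because $\dot c\le0$.
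\end{proof}

\section{Appendix}
The first lemma is a perturbed form of the phase plane analysis in \cite{K}. Put $A=W(1)$. The substitution $w(t)=s^{-\theta}(y-W)$, $t=\log(s/S)$, turns $y''+s^{-2-k}F(y)=0$ into
\begin{equation}\label{auto}
w''-(1-2\theta)w'+\Pi'(w)=0,
\end{equation}
where $\Pi'(w)=F(A+w)-F(A)-\theta(1-\theta)w$. Note that $\Pi''(0)=k(1-\theta)$.

\begin{lemma}\label{odelem}
Let $\theta<1/2$ and $C_0,\delta>0$. Consider numbers $0<s_1<S$ and non-decreasing functions $y\in C^2(s_1,\infty)$ with
\[
F'(y)\le C_0s^k,\qquad F'(y(S))\ge\delta S^k,\qquad|y''+s^{-2-k}F(y)|\le\varepsilon s^{\theta-2}.
\]
\begin{itemize}
\item[\rm(i)] Any sequence of such data with $\varepsilon\to0$ and $S/s_1\to\infty$ has a subsequence along which $w$ converges in $C^1_{\mathrm{loc}}(\R)$. The limit solves \eqref{auto}, and $(w,w')\to(0,0)$ as $t\to-\infty$.
\item[\rm(ii)] For each $\eta>0$ there are $\varepsilon>0$ and $K>1$ such that every such $y$ satisfies $|y-W|\le\eta s^\theta$ for $s_1<s\le S/K$.
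\end{itemize}
\end{lemma}
\begin{proof}
(i) The function $w$ solves \eqref{auto} up to an error of size $\varepsilon$. We have $\delta\le F'(A+w(0))\le C_0$ and $|y''|\le Cs^{\theta-2}$. Since $y$ grows sublinearly, $0\le y'\le Cs^{\theta-1}$. These bounds give a subsequence converging to a solution of \eqref{auto}.

For the limit, $\mathcal L=\frac12w'^2+\Pi(w)$ satisfies $\mathcal L'=(1-2\theta)w'^2\ge0$. In the exponential case $\Pi$ is coercive and $0$ is the only equilibrium, so LaSalle's principle applies backward in time.

In the power case the equilibria are $0$ and $-A$, and $\Pi(0)<\Pi(-A)$. For $t\ge0$ the orbit is bounded, because $0\le A+w\le C$ and $|w'|\le C$. So it tends to an equilibrium, and $\mathcal L(0)\le\Pi(-A)$. Equality would force $w\equiv-A$, which is false at $t=0$. Hence the backward orbit stays in a compact subset of $\{w>-A\}$, and it tends to $(0,0)$.

(ii) The equilibrium $(0,0)$ is exponentially stable backward in time. A quadratic Lyapunov function yields a neighbourhood $\mathcal N\subset\{|w|<\eta\}$ of it that is backward invariant for the perturbed equation when $\varepsilon$ is small. By (i) and a contradiction argument, there are $\varepsilon$ and $K$ such that, whenever $S>Ks_1$, the orbit meets $\mathcal N$ at some time in $[-\log K,0]$.
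\end{proof}

The second lemma collects properties of the radial profile in the power case; compare \cite[Section 3.2]{K}.

\begin{lemma}\label{profilelem}
Let $b$ be the solution of $b''+\sigma^{-2-k}b_+^p=0$ on $(0,\infty)$ with $b(\infty)=1$. Put $\chi=b-\sigma b'/\theta$, which solves the linearized equation.
\begin{itemize}
\item[\rm(i)] If $p>p_c$, then $b>0$.
\item[\rm(ii)] If $p=p_c$, then $b=\sigma(\sigma^k+\frac1{1+k})^{-1/k}$ and $|\chi|\le b$.
\item[\rm(iii)] If $p<p_c$, then $b$ has a zero $\sigma_0>0$, and $\chi$ is bounded.
\end{itemize}
If $p\le p_c$, then $\chi$ has exactly one zero $\sigma_1$, and for each $\epsilon>0$
\begin{equation}\label{chilower}
|\chi(\sigma)|\ge C_\epsilon^{-1}\min\{\sigma,1\}\qquad\text{when }|\sigma-\sigma_1|\ge\epsilon .
\end{equation}
\end{lemma}
\begin{proof}
The function $b$ is increasing and concave. Where $b>0$, put
\[
P=\frac\sigma2b'^2-\frac12bb'+\frac{\sigma^{-1-k}b^{p+1}}{p+1}.
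\]
Then $P'=(\frac12-\frac{1+k}{p+1})\sigma^{-2-k}b^{p+1}$ and $P(\infty)=0$. If $p>p_c$, then $P<0$, so $b$ cannot vanish. Assertion (ii) is a direct computation. If $p<p_c$, then $P$ is positive and decreasing. If $b$ had no zero, concavity and the proof of \eqref{mean} would give $\sigma b'\le b\le C\sigma^\theta$. Then $P=O(\sigma^{2\theta-1})\to0$ as $\sigma\to0$, a contradiction. On $(0,\sigma_0]$ the function $b$ is affine, so $\chi$ is bounded, negative and bounded away from $0$ there.

Let $p\le p_c$, and put $X=\sigma b'/b$ where $b>0$. From $P\ge0$ we get
\[
\sigma X'=X-X^2-\sigma^{-k}b^{p-1}\le-\frac{p-1}{p+1}\sigma^{-k}b^{p-1}<0 .
\]
So $X$ decreases strictly to $0$, starting from $\infty$ if $p<p_c$ and from $1$ if $p=p_c$. Since $\chi=b(1-X/\theta)$, the last assertions follow.
\end{proof}

\end{document}
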